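\documentclass[aps,twocolumn,pre,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Compiling Adiabatic Quantum Optimization Problems\\ at Constant and at Optimal Control Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Reducing a 3-local optimization Hamiltonian to a 2-local one costs both ancilla qubits and control precision. For $n$ qubits and integer coefficients of magnitude at most $W$, known gadgets that use $O(n^2)$ qubits need precision of order $Wn$. We show that this growth with $n$ can be removed. First, for every precision $P\ge1$, we give a reduction that preserves the ground states and uses $n^2/4+O(n^2\sqrt{W/P}+n)$ qubits. For bounded $W$, coefficients in $\{0,\pm1\}$ and $O(n^2)$ qubits therefore suffice. Next, we consider the stricter requirement that minimizing over the ancillas return the original energy of every assignment. We prove that the worst-case number of ancillas is then $\Theta(Wn^{5/2}/P)$ for all $P\le W\sqrt n$. The upper bound improves on earlier methods by a factor of order $\sqrt n$, and the lower bound holds for every possible gadget. Finally, we extend both results to any fixed locality.
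\end{abstract}
\maketitle

\section{Introduction}

A quantum annealer searches for the minimum of a classical cost function by evolving slowly toward a Hamiltonian whose ground state encodes it \cite{Farhi}. In applications such as lattice protein folding, the cost function has terms on three or more bits, while the hardware couples only pairs \cite{Perdomo}. The gadgets that bridge this difference consume two resources. One is ancilla qubits. The other is control precision, the size of the largest coefficient when all coefficients are written as integers.

The standard gadget replaces a product of two bits by an ancilla and penalizes states in which the two disagree \cite{Rosenberg,Biamonte}. Babbush, O'Gorman and Aspuru-Guzik studied both of its costs \cite{BOA}. They proved that $\lfloor (n-1)^2/4\rfloor$ pairs are necessary and sufficient to collapse all cubic terms on $n$ bits. They also gave a variant that cuts the precision by about a factor of three with three times as many ancillas. The precision nevertheless grows with $n$. If all $\binom n3$ cubic coefficients equal $W$, some pair must collapse at least $(n-2)/3$ terms, and either version then needs precision at least $W(n-2)/3$.

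Later work has mostly treated the two resources separately. Anthony et al.\ showed that degree-$k$ functions with generic real coefficients need $\Omega(n^{k/2})$ ancillas \cite{ABCG}. Substituting ancillas for subproducts attains this order for even $k$; for $k=3$ it is subject to the quarter-square bound above. Far fewer ancillas suffice for monomials and symmetric functions \cite{BCR}, and many other gadgets are collected in Ref.~\cite{Dattani}. These bounds on the ancilla count place no limit on the coefficients.

Two general methods reduce the coefficients of a Hamiltonian that is already 2-local. Interaction extension builds a coupling $J$ from about $|J|/P$ mediators of strength $P$ \cite{Oku,CaoNagaj}. It is the general-purpose method in two recent experimental comparisons \cite{Ohno,Radons}. Replication replaces each spin by a ferromagnetic clique. It underlies nested quantum annealing correction \cite{Vinci}, and Singh and Jamieson used it to raise effective precision \cite{Singh}. Table~\ref{tab:compare} shows what interaction extension and uniform replication cost when applied to the output of Ref.~\cite{BOA}. With $O(n^2)$ qubits, both still need precision of order $Wn$.

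\begin{table*}
\caption{\label{tab:compare} Worst-case orders of growth for cubic problems with integer coefficients of magnitude at most $W$. The second and third rows are our evaluation of those methods on the output of the pair gadgets. For the complete cubic problem, that output has $\Theta(n^2)$ variables, and its $\Theta(n^2)$ penalty terms have total weight $\Theta(Wn^3)$. Two cliques of $r$ spins can carry a coupling of at most $Pr^2$, so the third row is a lower estimate. The two guarantees are defined in Section~\ref{sec:gadgets}.}
\begin{ruledtabular}
\begin{tabular}{llll}
Method & Guarantee & Qubits at precision $P$ & Precision with $O(n^2)$ qubits\\
\hline
Pair gadgets \cite{BOA} & quadratization & $n^2$, only for $P=\Omega(Wn)$ & $Wn$\\
\quad with interaction extension \cite{Oku} & quadratization & $n^2+Wn^3/P$ & $Wn$\\
\quad with uniform replication \cite{Vinci,Singh} & ground state & $n^2+n^{5/2}\sqrt{W/P}$ & $Wn$\\
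\hline
Section~\ref{sec:ground} & ground state & $n^2+n^2\sqrt{W/P}$ & $W$\\
Section~\ref{sec:exact} & quadratization & $n^2+Wn^{5/2}/P$ & $W\sqrt n$\\
Lower bound, Section~\ref{sec:lower} & quadratization & $Wn^{5/2}/P$, for $P\le W\sqrt n$ & $W\sqrt n$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

This paper makes two contributions. The first concerns the task posed in Ref.~\cite{BOA}, which is to encode the minimizers of a cubic function in the ground states of a 2-local Hamiltonian. We do this at any prescribed precision $P\ge1$ with
\begin{equation}\label{eq:main1}
N\le \tfrac14n^2+14\,n^2\sqrt{W/P}+30n
\end{equation}
qubits. An arbitrarily small fractional increase over the quarter-square count thus makes the precision independent of $n$. The second concerns gadgets that reproduce every energy upon minimization over the ancillas. For $n\ge25$ we show that the worst-case number of ancillas of the best such gadget is
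\begin{equation}\label{eq:main2}
\Theta\!\left(Wn^{5/2}/P\right)\qquad\text{for all } 1\le P\le W\sqrt n .
\end{equation}
The Appendix extends both results to $k$-local problems. All of our results are proved analytically, and we report no numerics.

\section{Reduction gadgets at fixed precision}\label{sec:gadgets}

The input is a nonzero pseudo-Boolean function of $n\ge3$ bits,
\begin{equation}
f(x)=\sum_{1\le|S|\le k}\alpha_S\prod_{i\in S}x_i,\qquad x\in\{0,1\}^n,
\end{equation}
with integer coefficients $|\alpha_S|\le W$. We write $\Lambda=\sum_S|\alpha_S|$ and take $k=3$ unless stated otherwise. The associated Hamiltonian is obtained by replacing $x_i$ with $q_i=(I-Z_i)/2$. The output is a quadratic function, or \textsc{QUBO},
\begin{equation}
G(v)=\text{const}+\sum_u h_uv_u+\sum_{u<u'}J_{uu'}v_uv_{u'} .
\end{equation}
It has \emph{precision} $P$ if all fields $h_u$ and couplings $J_{uu'}$ are integers of magnitude at most $P$. Both $W$ and $P$ are positive integers. As in Ref.~\cite{BOA}, coefficients are measured in the $q$ basis and any two qubits may be coupled. The \emph{load} of a variable is
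\begin{equation}
D_u=|h_u|+\sum_{u'\ne u}|J_{uu'}| .
\end{equation}
Flipping $v_u$ changes $G$ by at most $D_u$.

We distinguish two guarantees. A \emph{ground-state reduction} consists of a \textsc{QUBO} $g$, an encoding $x\mapsto w(x)$ whose first $n$ bits are $x$, and a decoder $\pi$ with $\pi(w(x))=x$, such that
\begin{equation}\label{eq:gs}
\begin{aligned}
g(w(x))&=f(x)&&\text{for all }x,\\
g(w)&\ge f(\pi(w))+1&&\text{for all other }w.
\end{aligned}
\end{equation}
The ground states of $g$ are then exactly the encodings of the minimizers of $f$. In particular the first $n$ bits of any ground state minimize $f$, which is the requirement of Ref.~\cite{BOA}. Moreover, a state within $\Delta$ of the ground energy decodes to an assignment within $\Delta$ of the optimum. Our decoder will be a majority vote.

A \emph{quadratization} with $a$ ancillas \cite{ABCG} is a \textsc{QUBO} $g$ such that
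\begin{equation}\label{eq:quad}
\min_{y\in\{0,1\}^a}g(x,y)=f(x)\qquad\text{for all }x.
\end{equation}
No decoding is allowed here, so each $x_i$ is carried by a single qubit in every state.

\subsection{Block gadget}\label{sec:block}

Our first gadget lowers an arbitrary integer \textsc{QUBO} $G$ to precision $P$. Its ingredients are known: ferromagnetic cliques \cite{Vinci,Singh}, an alignment penalty that outweighs the load \cite{Choi}, and a clique of fixed qubits that supplies strong fields \cite{CaoNagaj}. We need a quantitative version in which most variables are not replicated at all.

Declare each variable of $G$ either \emph{bare} or \emph{blocked}. A bare variable is represented by a block of $r_u=1$ bit. A blocked variable is represented by an odd number $r_u$ of bits, where
\begin{equation}\label{eq:size}
r_u\ge2\sqrt{D_u/P}+7 .
\end{equation}
We also require that
\begin{equation}\label{eq:fit}
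|J_{uu'}|\le P\,r_ur_{u'}
\end{equation}
for all pairs. This is automatic when both variables are blocked, since $|J_{uu'}|\le\sqrt{D_uD_{u'}}$. Let $R$ be the sum of $r_u$ over the blocked variables, let $h_*$ be the largest $|h_u|$ among the bare variables, and let $H_0=\sum_u|h_u|$. We add a \emph{reference block} of
\begin{equation}\label{eq:r0}
r_0=R+\left\lceil h_*/P+\sqrt{2H_0/P}\,\right\rceil+5
\end{equation}
bits.

For a state $w$, let $\operatorname{maj}(w)$ assign to each variable the majority value of its block. Call a bit \emph{faulty} if it disagrees with the majority of its block, or if it is a reference bit equal to 0. Let $j(w)$ be the number of faulty bits. We claim that there is a \textsc{QUBO} $g$ of precision $P$ on these $r_0+\sum_ur_u$ bits such that
\begin{equation}\label{eq:block}
g(w)\ge G(\operatorname{maj}(w))+j(w),
\end{equation}
with equality whenever $j(w)=0$. We construct it in three steps.

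The first step spreads the coefficients over the blocks and uses only Eq.~\eqref{eq:fit}. Keep a cyclic pointer in each block and treat the couplings one at a time. For $J_{uu'}$, deal $|J_{uu'}|$ tokens cyclically to the bits of block $u$, starting at its pointer and advancing it. Each bit receives at most $\lceil|J_{uu'}|/r_u\rceil\le Pr_{u'}$ tokens. List these tokens so that those held by the same bit are consecutive, and deal the list in the same way to block $u'$. A run of at most $Pr_{u'}$ consecutive tokens gives at most $P$ to any bit of $u'$. Couple each pair of bits by the number of tokens they share, with the sign of $J_{uu'}$. Finally, deal $|h_u|$ further tokens within block $u$ to divide its field.

All resulting couplings have magnitude at most $P$, and the resulting function equals $G$ when every block is unanimous. Block $u$ received its $D_u$ tokens in one uninterrupted cycle, so each of its bits has load at most $\lceil D_u/r_u\rceil$.

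The second step aligns the blocks. For a block with bits $w_1,\dots,w_r$, of which $\nu$ are ones, add
\begin{equation}
\frac P2\,\nu(r-\nu)=P\,\frac{r-1}2\sum_bw_b-P\sum_{b<b'}w_bw_{b'} .
\end{equation}
The coefficients are integers because $r$ is odd, and the expression vanishes for $r=1$. If the block has $j$ faulty bits, the penalty is $Pj(r-j)/2\ge jP(r+1)/4$. For a blocked variable, Eq.~\eqref{eq:size} gives
\begin{equation}\label{eq:rigid}
\frac{P(r_u+1)}4\ge\frac{\sqrt{D_uP}}2+2\ge\left\lceil\frac{D_u}{r_u}\right\rceil+1 .
\end{equation}
Each faulty bit lowers the function of the first step by at most $\lceil D_u/r_u\rceil$. Hence Eq.~\eqref{eq:block} holds so far, without the reference block.

The third step removes the fields, which may still be large. By Eq.~\eqref{eq:rigid}, a bit of a blocked variable now has a field of magnitude at most $Pr_u$. Every field is therefore at most $Pr_0$ in magnitude. The sum $H$ of these magnitudes is at most $H_0+PR^2/2$, so $r_0\ge\sqrt{2H/P}+5$.

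Regard each field as a coupling between a single bit and the reference block, and spread it as in the first step. The new couplings have magnitude at most $P$. They reproduce the fields when all reference bits $o_b$ equal 1, and each $o_b$ has load at most $\lceil H/r_0\rceil$. Now add
\begin{equation}
P\binom{r_0}2-P\sum_{b<b'}o_bo_{b'} .
\end{equation}
If $j$ reference bits are 0, this equals $Pj(2r_0-j-1)/2\ge jP(r_0-1)/2$. Since
\begin{equation}
\frac{P(r_0-1)}2\ge\sqrt{\frac{HP}2}+2\ge\left\lceil\frac H{r_0}\right\rceil+1,
\end{equation}
each faulty reference bit also has a net cost of at least 1. This proves Eq.~\eqref{eq:block}. The token counts can be found by integer division, so $g$ is computable in time polynomial in the sizes of $G$ and $g$.

\subsection{Locking gadget}\label{sec:lock}

To obtain a quadratization, we must tie each single qubit $x_i$ strongly to a replicated copy $z_i$. With mediators, a tie of strength $M$ costs about $M/P$ ancillas for each $i$, or $nM/P$ in total. We instead couple each ancilla to all $n$ of the $x_i$, which will lower the total to order $\sqrt n\,M/P$. The tool is Kashin's representation of a vector by uniformly small coefficients in a redundant frame \cite{Kashin,LV}.

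Let $m=100n$. We use a matrix $A\in\{\pm1\}^{m\times n}$ such that, for all $v\in\mathbb R^n$,
\begin{equation}\label{eq:A}
\|Av\|_2\le6\sqrt m\,\|v\|_2,\qquad \|Av\|_1\ge\frac m8\|v\|_2 .
\end{equation}
A uniformly random sign matrix has these properties with probability at least $1-e^{-n/2}$, as shown in the Appendix. One matrix serves all problems of size $n$.

Let $L$ be the least power of two exceeding $32\sqrt n+1$, and let $L'\le m$ be the least power of two exceeding $m/2$. Introduce integers $y_1,\dots,y_m\in[-L,L-1]$ and $e_1,\dots,e_n\in[-L',L'-1]$. We write $y_c$ as $-L$ plus a sum of bits with weights $1,2,4,\dots,L$, and we write $e_i$ in the same way using $L'$. With $B=4m$ and $\sigma_i=2z_i-1$, the gadget is
\begin{equation}\label{eq:Phi}
\begin{aligned}
\Phi&=\|\xi\|_2^2+B\,(z-x)\cdot A^{T}y,\\
\xi&=A^{T}y+e-B\sigma .
\end{aligned}
\end{equation}
This is an integer \textsc{QUBO}. We claim that
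\begin{equation}\label{eq:lock}
\Phi\ge\frac{B^2}2\,\|x-z\|_1,\qquad \min_{y,e}\Phi=0\ \text{ if }x=z .
\end{equation}

For the inequality, write
\begin{equation}
\Phi=\sum_i\left[\xi_i^2+B(z_i-x_i)(\xi_i-e_i+B\sigma_i)\right].
\end{equation}
If $x_i=z_i$, the $i$th summand is nonnegative. Otherwise $z_i-x_i=\sigma_i$. Using $|e_i|\le B/4$, the summand is then
\begin{equation}
\xi_i^2+B\sigma_i\xi_i-B\sigma_ie_i+B^2\ge-\frac{B^2}4-\frac{B^2}4+B^2=\frac{B^2}2 .
\end{equation}

For the equality, we must be able to reach $\xi=0$ for every $z$. On the compact convex set $A^T[-1,1]^m$, the maximum of $u\mapsto u\cdot v$ is $\|Av\|_1\ge(m/8)\|v\|_2$. By the separating hyperplane theorem, this set contains the Euclidean ball of radius $m/8$ about the origin. Since $\|B\sigma\|_2=32\sqrt n\,(m/8)$, there is a real vector $\tilde y$ with $A^T\tilde y=B\sigma$ and $\|\tilde y\|_\infty\le32\sqrt n$. Round it to the nearest integer vector $y$ and put $e=B\sigma-A^Ty$. Then $|y_c|<L$ and $|e_i|\le m/2<L'$, so both are representable and $\xi=0$. This proves Eq.~\eqref{eq:lock}.

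We will also need the loads in $\Phi$. For an affine function $F$ of the bits, let $\wt(F)$ be the sum of the magnitudes of its coefficients, including the constant. The load of a bit is $\wt$ of the change in $\Phi$ when that bit is raised from 0 to 1. We have $\wt(y_c)\le3L$ and $\wt(e_i)\le3m$, so
\begin{equation}\label{eq:wt1}
\wt\big((A^Ty)_i\big)=O(n^{3/2}),\qquad\wt(\xi_i)=O(n^{3/2}).
\end{equation}
Row $c$ of $AA^T$ is $A$ applied to row $c$ of $A$. By Eq.~\eqref{eq:A} and the Cauchy--Schwarz inequality, its $\ell_1$ norm is at most $6m\sqrt n$. Therefore
\begin{equation}\label{eq:wt2}
\wt\big((A\xi)_c\big)\le18Lm\sqrt n+3n(m+B)=O(n^2).
\end{equation}

Assign to a bit of weight $\omega$ the relative weight $\theta=\omega/L$ if it belongs to some $y_c$, and $\theta=\omega/L'$ if it belongs to some $e_i$. Assign $\theta=1$ to $x_i$ and $z_i$. Table~\ref{tab:loads} and Eqs.~\eqref{eq:wt1} and \eqref{eq:wt2} show that every bit of $\Phi$ has load
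\begin{equation}\label{eq:loads}
O(\theta\,n^{5/2}).
\end{equation}
The bits $x_i$ are coupled only to bits of $y$. The coupling to a bit of relative weight $\theta$ has magnitude
\begin{equation}\label{eq:interface}
B\omega=O(\theta\,n^{3/2}).
\end{equation}
Couplings of order $n^{3/2}$ to $O(n)$ integers thus hold every $x_i$ with a strength of order $n^2$.

\begin{table}[h]
\caption{\label{tab:loads} Change in $\Phi$ when one bit is raised. Here $\xi$ is evaluated with that bit set to 0.}
\begin{ruledtabular}
\begin{tabular}{ll}
Bit & Change in $\Phi$\\
\hline
weight $\omega$ in $y_c$ & $2\omega(A\xi)_c+\omega^2n+B\omega\,(A(z-x))_c$\\
weight $\omega$ in $e_i$ & $2\omega\xi_i+\omega^2$\\
$z_i$ & $-4B\xi_i+4B^2+B(A^Ty)_i$\\
$x_i$ & $-B(A^Ty)_i$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Minimal cost of a quadratization}\label{sec:lower}

We now show that no gadget can gain more than this factor of $\sqrt n$. For $3\le k\le n$, consider
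\begin{equation}
f_*(x)=x_1+W\sum_{|S|=k}\prod_{i\in S}x_i .
\end{equation}
We claim that every quadratization of $f_*$ with $a$ ancillas and precision $P$ satisfies
\begin{equation}\label{eq:lower}
aP\sqrt n\ge\left(2-2^{2-k}\right)W\binom nk-P\binom n2 .
\end{equation}

Write the quadratization as
\begin{equation}
g(x,y)=Q(x)+\sum_{c=1}^ay_c\,(b_c\cdot x)+Q'(y),
\end{equation}
where $Q$ and $Q'$ are quadratic and $\|b_c\|_\infty\le P$. Fix $x$ and let $y$ minimize $g(x,\cdot)$. Then $f_*(x)=g(x,y)$, while $f_*(\mathbf0)\le g(\mathbf0,y)$ and $f_*(\mathbf1)\le g(\mathbf1,y)$. The term $Q'(y)$ cancels in the combination
\begin{align}
\frac{f_*(\mathbf0)+f_*(\mathbf1)}2-f_*(x)
&\le\frac{Q(\mathbf0)+Q(\mathbf1)}2-Q(x)\nonumber\\
&\quad+\sum_c\max\{0,X_c\},\label{eq:mid}
\end{align}
where $X_c=b_c\cdot(\tfrac12\mathbf1-x)$. The ancillas no longer appear.

Average Eq.~\eqref{eq:mid} over uniformly random $x$. A monomial of degree $d\ge1$ contributes $\tfrac12-2^{-d}$ times its coefficient. The left side therefore averages to $(\tfrac12-2^{-k})W\binom nk$, and the terms in $Q$ average to at most $\tfrac14P\binom n2$. Each $X_c$ is symmetric about zero with variance at most $P^2n/4$, so
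\begin{equation}
\mathbb E\max\{0,X_c\}=\tfrac12\,\mathbb E|X_c|\le\tfrac14P\sqrt n .
\end{equation}
Multiplying the averaged inequality by 4 gives Eq.~\eqref{eq:lower}.

The argument allows arbitrary fields and arbitrary couplings among the ancillas. Rescaling $f_*$ by a factor $\mu>0$ does not help either. The term $x_1$ forces $\mu$ to be an integer, and the left side of Eq.~\eqref{eq:mid} is multiplied by $\mu$.

For $k=3$, Eq.~\eqref{eq:lower} reads
\begin{equation}\label{eq:lower3}
a\ge\binom n2\,\frac{W(n-2)/2-P}{P\sqrt n}.
\end{equation}
In particular, $a=O(n^2)$ forces $P=\Omega(W\sqrt n)$. If $P\le W\sqrt n$ and $n\ge25$, then $W(n-2)/2-P\ge Wn/4$, and so $a\ge Wn^{5/2}/(9P)$. This is the lower bound in Eq.~\eqref{eq:main2}.

\section{Compilation techniques}

We now apply these gadgets to cubic problems. Both techniques start from a \emph{cover} $E$, a set of pairs of indices such that every cubic term of $f$ contains at least one of them. Any cover may be used, including the minimum cover found by the integer program of Ref.~\cite{BOA}. Splitting the indices into two nearly equal halves and taking all pairs within each half always gives $|E|=\lfloor(n-1)^2/4\rfloor$ \cite{BOA}.

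\subsection{Ground-state reduction at constant precision}\label{sec:ground}

We claim that for every cubic $f$, every cover $E$ and every $P\ge1$, there is a ground-state reduction of precision $P$ on
\begin{equation}\label{eq:N}
N\le|E|+23\sqrt{n\Lambda/P}+30n
\end{equation}
qubits.

The idea is easiest to see for a dense problem with bounded coefficients. Each of the $\Theta(n^2)$ pair ancillas needs a penalty of order $n$. We leave these ancillas bare and give each of the $n$ logical variables a block of order $n$ bits. An ancilla can then draw its penalty from order $n$ unit couplings. Each block carries a load of order $n^2$, which is the load that a clique of its size can withstand.

In general, put
\begin{equation}
\beta=\sqrt{n\Lambda/P},\qquad\rho=\left\lceil\sqrt{P\Lambda/n}\,\right\rceil,
\end{equation}
so that
\begin{equation}\label{eq:rho}
\Lambda/\rho\le\beta,\qquad(\rho+1)/P\le\beta/n+2 .
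\end{equation}
Write the logical variables as $z_i$, and assign each cubic term to one pair of $E$ that it contains. The terms assigned to $\{i,j\}$ sum to $z_iz_jF_{ij}(z)$, where $F_{ij}$ is a linear form in the other variables. Divide $F_{ij}$ into $\lceil\wt(F_{ij})/\rho\rceil$ integer linear forms, whose weights lie between 1 and $\rho$ and sum to $\wt(F_{ij})$. For each such piece $F$, of weight $\ell$, introduce one ancilla $t$ and substitute
\begin{equation}
z_iz_jF\ \to\ tF+(\ell+1)\left(3t+z_iz_j-2z_it-2z_jt\right).
\end{equation}
The last factor is the usual penalty \cite{Rosenberg,Biamonte}. It vanishes if $t=z_iz_j$ and is at least 1 otherwise. Call $t$ wrong in the latter case. Because $|F|\le\ell$, the resulting \textsc{QUBO} satisfies
\begin{equation}\label{eq:G}
G(z,t)\ge f(z)+\#\{\text{wrong ancillas}\},
\end{equation}
with equality when no ancilla is wrong. By Eq.~\eqref{eq:rho}, there are at most $|E|+\beta$ ancillas.

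Apply the block gadget with the ancillas bare and the $z_i$ blocked. Let $r_i$ be the least odd integer with
\begin{equation}\label{eq:ri}
r_i\ge\max\left\{2\sqrt{D_i/P}+7,\ 2(\rho+1)/P\right\}.
\end{equation}
Ancillas are coupled only to the $z_i$, with magnitude at most $2(\rho+1)$, so Eq.~\eqref{eq:fit} holds. Designate one bit of each block $z_i$ as the $i$th computational qubit. Let $w(x)$ be the state with $z=x$, no wrong ancilla and no faulty bit, and let $\pi$ return the majority values of the blocks $z_i$. Equations~\eqref{eq:block} and \eqref{eq:G} then give Eq.~\eqref{eq:gs}.

It remains to count qubits. A piece of weight $\ell$ adds at most $\ell+6(\ell+1)\le13\ell$ to the loads of the $z_i$, and it adds $3(\ell+1)\le6\ell$ to the fields. Hence $\sum_iD_i\le13\Lambda$, $H_0\le6\Lambda$ and $h_*\le3(\rho+1)$. The Cauchy--Schwarz inequality and Eq.~\eqref{eq:rho} give
\begin{equation}\label{eq:R}
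R\le2\sqrt{13}\,\beta+(2\beta+4n)+9n\le9.3\beta+13n .
\end{equation}
Since $n\ge3$, Eq.~\eqref{eq:r0} gives
\begin{equation}
r_0\le R+\frac{3\beta}n+\beta\sqrt{\frac{12}n}+12\le R+3\beta+12 .
\end{equation}
The total is at most $|E|+4\beta+2R+12$, which proves Eq.~\eqref{eq:N}.

Because $\Lambda\le W(n^3+5n)/6\le Wn^3/3$, the quarter-square cover yields Eq.~\eqref{eq:main1}. For any $\epsilon>0$, precision $P=\lceil196W/\epsilon^2\rceil$ therefore suffices with $(\tfrac14+\epsilon)n^2+30n$ qubits. At $P=1$, all coefficients lie in $\{0,\pm1\}$ and $O(n^2\sqrt W)$ qubits suffice.

The square-root dependence on $W/P$ cannot be improved for fixed $n$. The values of a \textsc{QUBO} of precision $P$ on $N$ bits span at most $PN(N+1)/2$. Those of $f_*$ span at least $W\binom n3$. Any reduction obeying Eq.~\eqref{eq:gs} thus has $N=\Omega(n^{3/2}\sqrt{W/P})$ in the worst case.

If precision is instead measured on the coefficients of $Z_u$ and $Z_uZ_{u'}$, the same ground states can be obtained at precision $P$ with $3N+1$ qubits. In terms of the $Z_u$, the function $4g$ has integer couplings of magnitude at most $P$. Since $g$ has no fields, the Ising fields $\eta_u$ are integers with $|\eta_u|\le NP$. We use the usual conversion of fields into couplings \cite{Radons}. Add $2N+1$ spins $O_c$ with energy $-P\sum_{c<c'}O_cO_{c'}$. Replace $\eta_uZ_u$ by $\sum_c\eta_{uc}Z_uO_c$, with integers $|\eta_{uc}|\le P$ summing to $\eta_u$. A minority of $j$ new spins costs at least $2jP(N+1)$ and gains at most $2jPN$, so the new spins align in every ground state. A final term $-O_1$ breaks the global flip symmetry and selects the ground states of $g$.

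\subsection{Quadratization with the optimal number of ancillas}\label{sec:exact}

We claim that for every cubic $f$, every cover $E$ and every $P\ge1$, there is a quadratization of precision $P$ with
\begin{equation}\label{eq:a}
a\le|E|+O\!\left(n^2(\tau+\sqrt\tau)+n\log n\right)
\end{equation}
ancillas, where $\tau=W\sqrt n/P$ and the implied constant is absolute.

Take $G(z,t)$ from Eq.~\eqref{eq:G}, set $\kappa=W$, and lock $z$ to the computational bits:
\begin{equation}\label{eq:Gprime}
G'=G(z,t)+\kappa\,\Phi(x,z,y,e).
\end{equation}
Flipping one bit changes $f$ by at most $\kappa n^2\le\kappa B^2/2$. Equations~\eqref{eq:lock} and \eqref{eq:G} therefore give
\begin{equation}
G'\ge f(z)+\kappa n^2\|x-z\|_1\ge f(x).
\end{equation}
Equality is attained with $z=x$, correct $t$ and $\xi=0$. Thus $G'$ is a quadratization of $f$, though with large coefficients.

Apply the block gadget to $G'$, leaving $x$ and $t$ bare and blocking everything else. Choose the blocks of the $z_i$ by Eq.~\eqref{eq:ri}, with the loads now taken in $G'$. For a bit of $e$, take the least odd size allowed by Eq.~\eqref{eq:size}. For a bit of weight $\omega$ in $y$, require in addition that the size be at least $\kappa B\omega/P$. This ensures Eq.~\eqref{eq:fit} for the couplings to $x$. Because $x$ is bare, the majority vote leaves it unchanged. By Eq.~\eqref{eq:block}, the minimum of the resulting $g$ over all other bits equals that of $G'$, which is $f(x)$.

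We again count qubits, using $\tau=\kappa\sqrt n/P$. By Eqs.~\eqref{eq:loads} and \eqref{eq:interface}, a bit of $y$ or $e$ with relative weight $\theta$ has a block of size
\begin{equation}
O\!\left(n\sqrt{\theta\tau}+n\theta\tau+1\right).
\end{equation}
Within one integer, $\theta$ runs through $O(\log n)$ values $1,\tfrac12,\tfrac14,\dots$, so the sums of $\theta$ and of $\sqrt\theta$ are bounded. The $101n$ integers together use $O(n^2(\tau+\sqrt\tau)+n\log n)$ bits.

The locking term adds $O(\kappa n^{5/2})$ to the load of each $z_i$. This adds $O(n^2\sqrt\tau)$ to the bound in Eq.~\eqref{eq:R}. Since $\Lambda\le\kappa n^3$, we also have $\beta\le n^2\sqrt\tau$. The blocks of $z$ and the ancillas $t$ therefore use $|E|+O(n^2\sqrt\tau+n)$ bits.

For the reference block, recall that a field is no larger than a load. Hence $h_*/P=O(n^2\tau+\beta+1)$. Likewise $H_0=O(\kappa n^{7/2})$, so $\sqrt{H_0/P}=O(n^{3/2}\sqrt\tau)$. Inserting these bounds in Eq.~\eqref{eq:r0} proves Eq.~\eqref{eq:a}.

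If $P\le W\sqrt n$, then $\tau\ge1$ and Eq.~\eqref{eq:a} gives $a=O(Wn^{5/2}/P)$. Together with Eq.~\eqref{eq:lower3}, this proves Eq.~\eqref{eq:main2}. For fixed $0<\epsilon<1$ and large $n$, Eq.~\eqref{eq:a} also gives $(\tfrac14+\epsilon)n^2$ ancillas at precision $O(W\sqrt n/\epsilon^2)$. By Eq.~\eqref{eq:lower3}, this order of precision is the least possible with $O(n^2)$ ancillas.

\section{Conclusion}

The precision of order $Wn$ needed by pair gadgets is not intrinsic to locality reduction. With $O(n^2)$ qubits, precision $O(W)$ suffices to preserve the ground states. If every energy must be recovered by minimizing over ancillas, the required precision is $\Theta(W\sqrt n)$, and Eq.~\eqref{eq:main2} gives the cost of every lower precision. Allowing a majority vote at readout therefore saves a factor of order $\sqrt n$ that no quadratization can save.

These results concern the final Hamiltonian with unrestricted connectivity. They do not bound the minimum gap during an anneal, which large ferromagnetic blocks may reduce, or the cost of embedding in a sparse graph. We have not optimized the constants, and those of the locking gadget are large. That gadget also uses a random matrix, and the upper bound in Eq.~\eqref{eq:main2} is proved only for precision measured in the $q$ basis. Two questions remain open: the best exponent of $n$ for ground-state reductions, and the number of ancillas needed to quadratize cubic problems when $P\gg W\sqrt n$.

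\section{Appendix}

\subsection{Reducing a $k$-local Hamiltonian to 2-local at fixed precision}

Fix $k\ge3$ and let $d=\lceil k/2\rceil$. In this subsection, implied constants depend only on $k$. We show that for every $P\ge1$, every $f$ of degree at most $k$ has a ground-state reduction of precision $P$ with
\begin{equation}\label{eq:Nk}
N=O\!\left(n^d+n^{(k+1)/2}\sqrt{W/P}\right)
\end{equation}
qubits, and a quadratization of precision $P$ with
\begin{equation}\label{eq:ak}
a=O\!\left(n^d+Wn^{k-1/2}/P\right)
\end{equation}
ancillas.

Define $\beta$ and $\rho$ as in Section~\ref{sec:ground}, with $\Lambda$ replaced by its upper bound $Wn^k$. Then $\beta=n^{(k+1)/2}\sqrt{W/P}$, and Eq.~\eqref{eq:rho} still holds. Split the index set of each term of degree at least three into two nonempty parts of size at most $d$. Let $\ell_S$ be the total magnitude of the coefficients of the terms having $S$ as a part, so that $\sum_S\ell_S\le2\Lambda$. Give each part $S$
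\begin{equation}
\lceil\ell_S/\rho\rceil+\left\lceil\sqrt{W/P}\,\right\rceil
\end{equation}
copies. Since $d\le(k+1)/2$, there are $O(n^d+\beta)$ copies in all.

Regard each coefficient as a coupling between the two parts of its term. The numbers of copies satisfy Eq.~\eqref{eq:fit}, so the first step of Section~\ref{sec:block} applies. It produces couplings of magnitude at most $P$ between copies, and each copy has a load $\ell\le\rho$. Discard the copies with $\ell=0$.

We force each remaining copy of $S$ to equal $\prod_{i\in S}z_i$ by means of threshold bits, as in the quadratization of symmetric functions \cite{Ishikawa,ABCGsym}. Give the copy its own bits $t_1,\dots,t_{|S|}$, the last of which carries its couplings. With $\nu=\sum_{i\in S}z_i$, add $\ell+1$ times the penalty
\begin{equation}
\nu^2+\sum_{j=1}^{|S|}(2j-1-2\nu)\,t_j .
\end{equation}
The coefficient of $t_j$ is odd, and it is negative exactly when $j\le\nu$. The unique minimizer therefore has $t_j=1$ exactly for $j\le\nu$. There the penalty is $\nu^2+\nu^2-2\nu^2=0$, and $t_{|S|}=\prod_{i\in S}z_i$. Every other assignment has penalty at least 1. Correcting a wrong copy thus saves at least $\ell+1$ in penalty and changes the couplings between copies by at most $\ell$. With the terms of degree at most two left unchanged, Eq.~\eqref{eq:G} holds with wrong copies in place of wrong ancillas.

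In this \textsc{QUBO}, couplings between ancillas have magnitude at most $P$. Couplings between an ancilla and a $z_i$ have magnitude at most $2(\rho+1)$, and ancilla fields are at most $k(\rho+1)$. The magnitudes of all coefficients sum to $O(\Lambda)$. The block gadget therefore applies with bare ancillas and the sizes in Eq.~\eqref{eq:ri}. The count in Section~\ref{sec:ground} gives $R+r_0=O(\beta+n)$, which proves Eq.~\eqref{eq:Nk}.

For the quadratization, use Eq.~\eqref{eq:Gprime} with $\kappa=Wn^{k-3}$ and $\tau=\kappa\sqrt n/P$. Each variable appears in at most $n^{k-1}$ terms. Hence one flip again changes $f$ by at most $\kappa n^2$, and $\Lambda\le\kappa n^3$. The argument of Section~\ref{sec:exact} then gives $a=O(n^d+n^2(\tau+\sqrt\tau))$. Since $\sqrt\tau\le1+\tau$ and $d\ge2$, this is Eq.~\eqref{eq:ak}.

If $P\le Wn^{\lfloor k/2\rfloor-1/2}$, the second term of Eq.~\eqref{eq:ak} dominates and $P\binom n2=o(Wn^k)$. By Eq.~\eqref{eq:lower}, the worst-case number of ancillas for large $n$ is then
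\begin{equation}
\Theta\!\left(Wn^{k-1/2}/P\right).
\end{equation}
For even $k$, counting nearly settles higher precisions as well. There are $(2W+1)^{\binom nk}$ functions all of whose terms have degree $k$, and they need distinct quadratizations even when constants are ignored. There are $(2P+1)^{N(N+1)/2}$ candidates on $N=n+a$ bits. If $P/W$ is at most a fixed power of $n$, it follows that $a=\Omega(n^{k/2}/\sqrt{\log n})$ in the worst case. For even $k$, Eq.~\eqref{eq:ak} is thus optimal to within a factor $O(\sqrt{\log n})$ throughout that range.

\subsection{Existence of the sign matrix}

We verify that a uniformly random $A\in\{\pm1\}^{m\times n}$ with $m=100n$ satisfies Eq.~\eqref{eq:A}. The argument is standard and is included to fix the constants. We use two facts about nets \cite{Vershynin}. The unit sphere in $\mathbb R^n$ has an $\epsilon$-net of at most $(1+2/\epsilon)^n$ points. The operator norm of $A$ is at most twice the maximum of $u^TAv$ over $\tfrac14$-nets of the two unit spheres.

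For fixed unit vectors $u$ and $v$, Hoeffding's inequality gives $\Pr[u^TAv>3\sqrt m]\le e^{-9m/2}$. The first inequality in Eq.~\eqref{eq:A} therefore fails with probability at most $9^{m+n}e^{-9m/2}\le e^{-2m}$.

For the second, fix a unit vector $v$ and let $Y_c=|(Av)_c|$. These variables are independent, with $\mathbb EY_c^2=1$ and $\mathbb EY_c^4\le3$. H\"older's inequality gives $1\le(\mathbb EY_c)^{2/3}(\mathbb EY_c^4)^{1/3}$, so $\mathbb EY_c\ge1/\sqrt3$. Since $e^{-s}\le1-s+s^2/2$ for $s\ge0$,
\begin{equation}
\mathbb E\,e^{-\lambda Y_c}\le\exp\!\left(-\lambda/\sqrt3+\lambda^2/2\right)
\end{equation}
for $\lambda\ge0$. Markov's inequality with $\lambda=1/\sqrt3-1/4$ yields
\begin{equation}
\Pr\left[\|Av\|_1\le m/4\right]\le e^{-m\lambda^2/2}\le e^{-5.3n}.
\end{equation}
Take a $\tfrac1{48}$-net with at most $97^n\le e^{4.6n}$ points. Except with probability $e^{-0.7n}$, we have $\|Av\|_1>m/4$ at all of them. If the first inequality in Eq.~\eqref{eq:A} also holds, then every unit vector satisfies
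\begin{equation}
\|Av\|_1\ge\frac m4-\sqrt m\cdot\frac{6\sqrt m}{48}=\frac m8 .
\end{equation}
The total failure probability is at most $e^{-200n}+e^{-0.7n}\le e^{-n/2}$.

\end{document}
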